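\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\csr}{\mathrm{C}^*_r}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Ktop}{\mathrm{K}^{\mathrm{top}}}
\newcommand{\htop}{h^{\mathrm{top}}}
\newcommand{\Kp}{\mathcal{K}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
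\newcommand{\cG}{\mathcal{G}}
\newcommand{\rg}{\mathsf{r}}
\newcommand{\so}{\mathsf{s}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\reg}{^\times}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Discretisation for non-Hausdorff ample groupoids]
{Discretisation and the Baum--Connes conjecture for non-Hausdorff ample groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the Hausdorff assumption from the K-theoretic discretisation theorem of Li and Miller. To this end, we extend the Baum--Connes assembly map to all second countable ample groupoids and show that discretisation always holds for its left-hand side. We then prove that the assembly map is an isomorphism for every amenable ample groupoid, Hausdorff or not, and that the $\cs$-algebra of such a groupoid satisfies the UCT. In the amenable case, discretisation is a KK-equivalence. In particular, if the reduced $\cs$-algebra of a countable inverse semigroup is nuclear, then it is KK-equivalent to a direct sum of $\cs$-algebras of maximal subgroups.
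\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a countable inverse semigroup $S$ act on a countable locally finite weak semilattice $L$, for instance on its own semilattice of idempotents. The action gives rise to two groupoids,
\[
 G = S \ltimes \widehat L \qquad \text{and} \qquad G_d = S \ltimes L\reg .
\]
The first is ample and is called an independent groupoid. The second is discrete, so that its invariants are sums of invariants of groups. Discretisation is the principle that $G$ and $G_d$ have the same K-theory.

The principle originates in the work of Cuntz, Echterhoff and Li \cite{CEL1,CEL2}. It was extended to partial group actions in \cite{Li} and to groupoids with torsion-free isotropy in \cite{Mil}. The most general result so far is due to Li and Miller \cite[Theorems A and 4.12]{LM}. They construct a proper correspondence $\Omega \colon G_d \to G$ and prove that $\K_*(\csr(G)) \cong \K_*(\csr(G_d))$, provided that $G$ is Hausdorff and both groupoids satisfy the Baum--Connes conjecture. Universal groupoids of inverse semigroups are often not Hausdorff. Li and Miller point out that one would like to treat this case as well, and that a suitable form of the Baum--Connes conjecture is missing.

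In Section~\ref{s:top} we define groups $\Ktop_*(G)$ and an assembly map $\Ktop_*(G) \to \K_*(\csr(G))$ for every second countable ample groupoid $G$. For Hausdorff $G$, they are the usual ones. With this definition, the Hausdorff assumption can be dropped.

\begin{introtheorem}[Discretisation in K-theory, see Theorem~\ref{t:disc} and Corollary~\ref{c:disc}]\label{A}
Let a countable inverse semigroup $S$ act on a countable locally finite weak semilattice $L$. Then $\Omega$ induces an isomorphism $\Ktop_*(G_d) \cong \Ktop_*(G)$. If $G$ and $G_d$ satisfy the Baum--Connes conjecture, then
\[
 \K_*(\csr(G)) \cong \bigoplus_{[l] \in S \backslash L\reg} \K_*\big(\csr((G_d)^l_l)\big).
\]
\end{introtheorem}

To apply Theorem~\ref{A}, one has to verify the conjecture for non-Hausdorff groupoids. Our second result does this in the amenable case. For Hausdorff groupoids it is due to Tu \cite{Tu}.

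\begin{introtheorem}[Amenable groupoids, see Theorem~\ref{t:amenable} and Corollary~\ref{c:UCT}]\label{B}
Every second countable amenable ample groupoid, not necessarily Hausdorff, satisfies the Baum--Connes conjecture, and its $\cs$-algebra satisfies the UCT.
\end{introtheorem}

Both theorems are proved for all continuous homology theories of $\cs$-algebras. This leads to the following statement, which mentions neither Hausdorffness nor an assembly map, and whose conclusion is stronger than an isomorphism of K-groups.

\begin{introtheorem}[Discretisation in KK-theory, see Corollary~\ref{c:KK}]\label{C}
In the situation of Theorem~\ref{A}, suppose that $G$ is amenable. Then $\Omega$ induces a KK-equivalence between $\csr(G_d)$ and $\csr(G)$. In particular, let $S$ be any countable inverse semigroup with $\csr(S)$ nuclear, with idempotent semilattice $E$ and maximal subgroups $S_e$. Then
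\[
 \csr(S) \sim_{\KK} \bigoplus_{[e] \in S \backslash E\reg} \csr(S_e).
\]
\end{introtheorem}

Let us compare this with other work on non-Hausdorff groupoids. Miller and Steinberg \cite{MS} obtain discretisation for the inverse semigroups of self-similar actions. Corti\~nas and Li \cite{CL} prove discretisation for all independent groupoids for a different invariant, the K-theory spectrum of the permutative category of bisections, and they treat invariants of Steinberg algebras for particular families. Mart\'inez \cite{Mar} constructs an assembly map for Fell bundles over inverse semigroups using E-theory, and leaves the question of its bijectivity for later work. Our assembly map is constructed differently, and we do not compare the two. To our knowledge, neither discretisation nor the UCT was previously known for general amenable non-Hausdorff groupoids of the above kinds. We do keep countability throughout, and for non-amenable groupoids the Baum--Connes conjecture remains a hypothesis in the last part of Theorem~\ref{A}.

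We now describe the ideas of the proofs. Our model for $\Ktop_*$ is a version of Meyer's phantom tower \cite{Mey}, built from the finite subgroups of $S$ as in \cite{Mil,LM}. It consists of explicit \'etale groupoids, so its definition requires no equivariant KK-theory. Its building blocks come from locally finite inverse semigroups. This reduces Theorem~\ref{A} to a triangularity argument in finite dimensions, of the kind used in \cite{CEL2} and \cite[Theorem 5.13]{LM}.

The main work is in Theorem~\ref{B}. Tu's proof uses a proper action on a continuous field of affine Hilbert spaces. This is not available in general, because elements in the closure of the unit space act trivially on such a field. Instead, we pass to an extension $G \ltimes Y$ which still detects any failure of the conjecture, and on which we can colour points so as to separate arrows of bounded length from isotropy. Amenability turns the colouring into an almost invariant map from $Y$ to a finite-dimensional Euclidean space. Translating the Bott element by this map moves a given class into a subgroupoid whose orbits have finite image in $G^0$. That subgroupoid decomposes into Hausdorff pieces, to which Tu's theorem applies. The idea of localising by means of a Bott element comes from \cite{HKT,Yu}.

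The paper is organised as follows. Section~\ref{s:prelim} collects background. Section~\ref{s:top} introduces the assembly map, and Section~\ref{s:disc} treats discretisation. The proof of the Baum--Connes conjecture for amenable groupoids takes up Section~\ref{s:proof}. Applications are given in Section~\ref{s:app}.

\section{Groupoids, semilattices and homology theories}\label{s:prelim}

\subsection{\'Etale groupoids}

All groupoids are second countable and \'etale, with locally compact Hausdorff unit space, but they need not be Hausdorff. Compact sets need not be Hausdorff either. We write $\rg,\so$ for range and source, $G_x = \so^{-1}(x)$, and $\Lambda x = \rg(\Lambda \cap G_x)$ for $\Lambda \subseteq G$. A groupoid is ample if its unit space is totally disconnected.

Let $\Cc(G)$ be the span of the spaces $C_c(U)$ for open bisections $U$, and let $\cs(G)$ be its enveloping $\cs$-algebra. We use three standard facts.
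\begin{itemize}
\item An open invariant set $O \subseteq G^0$ yields an exact sequence $0 \to \cs(G|_O) \to \cs(G) \to \cs(G|_{G^0 \setminus O}) \to 0$.
\item If $G$ is an increasing union of open subgroupoids $G_k$, then $\cs(G) = \varinjlim \cs(G_k)$.
\item The $\cs$-norm of a matrix-valued function in $C_c(U, M_n)$, for an open bisection $U$, is its supremum norm.
\end{itemize}

A groupoid $G$ is \emph{amenable} if for every compact $\Theta \subseteq G$ and $\delta > 0$ there is a non-negative $\xi \in \Cc(G)$ with
\begin{equation}\label{e:reiter}
 \sum_{a \in G_{\so(g)}} \xi(a) = 1, \qquad
 \sum_{a \in G_{\rg(g)}} |\xi(a) - \xi(ag)| \leq \delta \qquad (g \in \Theta).
\end{equation}
Up to normalisation, this is \cite[Definition 2.7]{Ren}. By \cite[Theorem 2.14]{Ren} it is equivalent to Borel amenability, which asks for a sequence of Borel families of probability measures on the fibres $G_x$ for which the second sum tends to $0$ pointwise. It is also equivalent to nuclearity of $\csr(G)$, and it implies $\cs(G) = \csr(G)$. See \cite{BGHL,BM}, and \cite[\S 2]{MS} for a comparison of the definitions.

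Borel amenability clearly passes to transformation groupoids and to products with spaces or countable pair groupoids. It also passes to locally closed \'etale subgroupoids $G'$: choose a Borel representative $\tau(a)$ of each coset $aG'$ and push the measures forward along $a \mapsto \tau(a)^{-1}a$. If $G' \subseteq G$ is open and amenable, then $\cs(G') \to \cs(G)$ is injective, since the regular representations of $G$ contain those of $G'$.

\subsection{Locally finite weak semilattices}

We follow \cite[\S 2]{LM}. A \emph{weak semilattice} is a poset $L$ with least element $0$ such that, for all $k,l \in L$, the set $k \downarrow l$ of maximal common lower bounds is finite and every common lower bound lies below one of them. It is \emph{locally finite} if every finite subset is contained in a finite $\downarrow$-closed subset. Put $L\reg = L \setminus \{0\}$.

The space $\widehat L$ of characters contains the principal characters $\chi_l$ and the compact open sets $\widehat L(l) = \{\chi \mid \chi(l) = 1\}$. The functions $1_{\widehat L(l)}$ span a dense subspace of $C_0(\widehat L)$. Those with $l$ in a given $\downarrow$-closed set span a subalgebra \cite[\S 2.1]{LM}. The character space of a down-set $L_0 \subseteq L$ is the open set $\bigcup_{l \in L_0} \widehat L(l)$.

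Inverse semigroups are countable and have a zero, which is represented by $0$ in their $\cs$-algebras. They act on $L$ by order isomorphisms between down-sets, and hence on $\widehat L$, with $\dom_{\widehat L}(s) = \bigcup_{l \in \dom_L(s)} \widehat L(l)$. Whenever we form a groupoid of germs, the domains are assumed to cover the space. Since $\chi_l \in \dom_{\widehat L}(u)$ if and only if $l \in \dom_L(u)$, we have
\begin{equation}\label{e:germs}
 [s,\chi_l] = [t,\chi_l] \text{ in } S \ltimes \widehat L
 \iff [s,l] = [t,l] \text{ in } S \ltimes L\reg.
\end{equation}

\subsection{Continuous homology theories}

A \emph{continuous homology theory} is a homotopy invariant, stable, half-exact functor $h$ from separable $\cs$-algebras to abelian groups which preserves sequential inductive limits. K-theory is an example. Such a functor factors through E-theory, and hence through KK-theory. If $A$ is separable and nuclear, then $h(A \otimes -)$ is again a continuous homology theory. The functors $h_q = h(C_0(\mathbb R^q) \otimes -)$ are $2$-periodic and give six-term exact sequences. From now on, $h$ always denotes a continuous homology theory.

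The following is a consequence of the compact assembly of E-theory (see \cite[\S 1.3]{BD}, and take homotopy groups of the spectrum-valued functors considered there).

\begin{theorem}[Bunke--D\"unzinger]\label{t:BD}
A morphism of separable $\cs$-algebras in E-theory is invertible if every continuous homology theory sends it to an isomorphism.
\end{theorem}

For nuclear $\cs$-algebras, E-theory agrees with KK-theory, so this criterion detects KK-equivalences between them.

\section{Topological K-theory of ample groupoids}\label{s:top}

\subsection{Frames and assembly maps}

\begin{definition}
A \emph{frame} for $G$ consists of a non-empty countable set $J$, with pair groupoid $R = J \times J$, and an open subgroupoid $H \subseteq G \times R$. Writing $H_{ij} = \{g \mid (g,i,j) \in H\}$, we require:
\begin{enumerate}[label=(F\arabic*)]
\item If $g \in G$ and $\so(g) \in H_{jj}$, then $g \in H_{ij}$ for some $i$.
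\item Every finite subgroup of an isotropy group $G^x_x$ is contained in some $H_{jj}$.
\end{enumerate}
The frame is \emph{thin} if each $H_{ij}$ is a finite union of open bisections.
\end{definition}

The preimage of a frame under a continuous homomorphism $G' \to G$ is a frame for $G'$. Subgroupoids, transformation groupoids and products with spaces always carry this pulled back frame.

\begin{example}\label{ex:frame}
Let $G = S \ltimes X$. Let $J$ be the set of pairs $(s,F)$, where $s \in S$ and $F$ is a finite subgroup of $S$, with identity $e_F$. For $i = (s,F)$ and $j = (t,F')$, put $S_{ij} = sFt^*$ if $F = F'$, and $S_{ij} = \emptyset$ otherwise. Let $H_{ij}$ be the set of all germs of elements of $S_{ij}$. Since $(sat^*)(tbw^*) \leq sabw^*$, this defines an open subgroupoid $H$. We claim that it is a thin frame, the \emph{standard frame}.

For (F1), let $g = [u,x]$ and $x \in H_{jj}$ with $j = (t,F)$. Then $x \in \dom(te_Ft^*)$, so $g = [ute_Ft^*,x] \in H_{ij}$ for $i = (ut,F)$.

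Condition (F2) is as in \cite[Example 3.6]{Mil}. Write the elements of a finite group $\Gamma \subseteq G_x^x$ as $\gamma = [u_\gamma,x]$, with $u_1$ idempotent. Choose an idempotent $e$ defined at $x$ with $e \leq u_\gamma^*u_\gamma$ and $u_\gamma u_\eta e = u_{\gamma\eta}e$ for all $\gamma,\eta \in \Gamma$. Put $d = \prod_\gamma u_\gamma^* e u_\gamma$. Then $eu_\gamma u_\eta d = u_{\gamma\eta}d$ has source idempotent $d$ for all $\gamma$, whence $du_\eta d = u_\eta d$. So $\gamma \mapsto u_\gamma d$ is a homomorphism onto a finite subgroup $F$, and $\Gamma \subseteq H_{jj}$ for $j = (e_F,F)$.

In particular, every ample groupoid has a thin frame in which all $H_{ij}$ are compact: take for $S$ the inverse semigroup of all compact open bisections.
\end{example}

Fix a frame $H$. For $n \geq 0$, define an open subgroupoid of $G \times R^n \times [0,\infty)^n$ by
\[
 Q_n = Q_n(G) = \{ (g,\bi,\bj,t) \mid g \in H_{i_\nu j_\nu} \text{ whenever } t_\nu = 0 \}.
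\]
Let $P_n = P_n(G)$ be the part of $Q_n$ where some $t_\nu$ vanishes. With $\Sigma = C_0(0,\infty) \otimes \Kp(\ell^2 J)$, we obtain an exact sequence
\begin{equation}\label{e:ext}
 0 \to \cs(G) \otimes \Sigma^{\otimes n} \to \cs(Q_n) \to \cs(P_n) \to 0 .
\end{equation}
The part of $Q_{n+1}$ where $t_{n+1} > 0$ is $Q_n \times R \times (0,\infty)$, and similarly for $P_{n+1}$. Hence \eqref{e:ext}, tensored with $\Sigma$, maps to the sequence for $n+1$, by the identity on the ideals. By Bott periodicity, $\Sigma^{\otimes 2} \sim_\KK \mathbb C$. So we may take limits over \emph{even} $n$ and set
\[
 \htop_*(G) = \varinjlim_n h_{*+1}(\cs(P_n)), \qquad N^h_*(G) = \varinjlim_n h_*(\cs(Q_n)).
\]
The boundary maps of \eqref{e:ext} define the \emph{assembly map} $\mu$, which fits into an exact sequence
\[
 \cdots \to \htop_*(G) \xrightarrow{\ \mu\ } h_*(\cs(G)) \to N^h_*(G) \to \htop_{*-1}(G) \to \cdots .
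\]

\begin{definition}
$G$ is \emph{acyclic} with respect to $H$ if $N_*^h(G) = 0$ for all $h$. Equivalently, $\mu$ is an isomorphism for all $h$.
\end{definition}

The groups $N^h_*$ are covariant for inclusions of open subgroupoids, and $N^h_*(G \ltimes -)$ is contravariant for proper equivariant maps. By Section~\ref{s:prelim}, they are continuous for increasing unions of open subgroupoids and have long exact sequences for open invariant sets. Consequently, for a decreasing sequence of closed invariant sets $Z_k$ with intersection $Z$,
\begin{equation}\label{e:cont}
 N^h_*(G|_Z) = \varinjlim_k N^h_*(G|_{Z_k}).
\end{equation}

\begin{lemma}\label{l:perm}
A groupoid $G$ with a frame is acyclic in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $G|_O$ and $G|_{G^0 \setminus O}$ are acyclic for some open invariant set $O$.
\item $G$ is an increasing union of acyclic open subgroupoids.
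\item $G = G' \times W$ for an acyclic groupoid $G'$ and a locally compact Hausdorff space $W$.
\item There is an invariant continuous map $\phi$ from $G^0$ to a totally disconnected compact metrisable space such that $G|_{\phi^{-1}(p)}$ is acyclic for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (i) and (ii) follow from the preceding remarks. For (iii), replace $h$ by $h(C_0(W) \otimes -)$. For (iv), let $z \in N_*^h(G)$. By \eqref{e:cont}, every point $p$ has a clopen neighbourhood over which $z$ restricts to zero. By compactness there is a finite partition into such clopen sets, so $z = 0$.
\end{proof}

Counting the vanishing coordinates of $t$ gives a finite filtration of $P_n$ by open invariant sets. Its strata are disjoint unions of the groupoids
\begin{equation}\label{e:strata}
 H_I \times (0,\infty)^{n - \# I}, \qquad
 H_I = \{(g,\bi,\bj) \in G \times R^n \mid g \in H_{i_\nu j_\nu} \text{ for all } \nu \in I\},
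\end{equation}
for $\emptyset \neq I \subseteq \{1,\dots,n\}$.

\subsection{The Hausdorff case}

Let $G$ be Hausdorff. An object of $\KK^G$ is \emph{weakly contractible} if it restricts to zero on every proper open subgroupoid. We use the following results of B\"onicke--Proietti \cite{BP} and Tu \cite{Tu}.
\begin{itemize}
\item The classical functor $\Ktop_*(G;-)$ on the triangulated category $\KK^G$ is homological, preserves countable sums and vanishes on weakly contractible objects.
\item The classical assembly map $\Ktop_*(G;A) \to \K_*(G \ltimes A)$ is invertible on the localising subcategory generated by proper $G$-algebras.
\item If $G$ is amenable, then every weakly contractible object is zero.
\end{itemize}

\begin{proposition}\label{p:haus}
Let $G$ be Hausdorff and ample, and let $H$ be a frame with all $H_{ij}$ closed.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is amenable, then $G$ is acyclic.
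\item If all $H_{ij}$ are compact, then for $h = \K$ the map $\mu$ is isomorphic to the classical assembly map with values in $\K_*(\cs(G))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $X = G^0$. Let $M$ be the quotient of $\{(g,j) \mid \so(g) \in H_{jj}\}$ which identifies $(g,i)$ with $(g',j)$ if $\rg(g) = \rg(g')$ and $g^{-1}g' \in H_{ij}$. The relation is closed and the quotient map is open, so $M$ is a Hausdorff $G$-space. Its anchor map is a local homeomorphism, and is onto by (F2). The map $H^0 \to M$, $(x,j) \mapsto [x,j]$, is a local homeomorphism, and is onto by (F1). The pullback of $G \ltimes M$ along it is $H$.

Let $M^n$ be the fibre power over $X$, and consider the $G$-groupoid
\[
 W_n = \{ (\mathbf m, \mathbf m', t) \in (M^n \times_X M^n) \times [0,\infty)^n
 \mid m_\nu = m'_\nu \text{ whenever } t_\nu = 0 \}.
\]
Put $A_n = \cs(W_n)$, so that $G \ltimes A_n = \cs(G \ltimes W_n)$ by \cite[Proposition A.6]{LM}. The units $(x,\bj,t)$ with $x \in H_{j_\nu j_\nu}$ for all $\nu$ form an open set which meets every $Q_n$-orbit. The restriction of $Q_n$ to this set is the pullback of $G \ltimes W_n$. So $\cs(Q_n)$ is Morita equivalent to $G \ltimes A_n$. These equivalences are defined coordinatewise and fibrewise in $t$, so they respect \eqref{e:ext} and the connecting maps.

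The algebra $\Kp_M = \cs(M \times_X M)$ is equivariantly Morita equivalent to $C_0(X)$, and $A_{n+1}$ is the mapping cone of the inclusion
\[
 \iota_n \colon A_n \otimes_X C_0(M) \to A_n \otimes_X \Kp_M.
\]
The connecting map is the inclusion of the suspension of $A_n \otimes_X \Kp_M$ into this cone.

We claim that the connecting map vanishes in $\KK^{G'}$ for every proper open subgroupoid $G'$. Given a unit $x$ of $G'$, choose $j$ with $(G')^x_x \subseteq H_{jj}$. By properness, $G'|_U \subseteq H_{jj}$ for some compact open neighbourhood $U$ of $x$. Then $\rg(g) \mapsto [g,j]$, for $g \in G'$ with $\so(g) \in U$, is an equivariant continuous section of $M$ over the saturation of $U$. This saturation is clopen in $(G')^0$. Covering $(G')^0$ by countably many such sets and making them disjoint, we obtain a $G'$-equivariant section over all of $(G')^0$. It splits $\iota_n$ in $\KK^{G'}$, which proves the claim.

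Hence the homotopy colimit $A_\infty$ of the $A_n$, for even $n$, is weakly contractible. In case (i) we get $A_\infty \cong 0$, and therefore $N_*^h(G) = h_*(G \ltimes A_\infty) = 0$.

In case (ii), $H$ is proper, so $M$ is a proper $G$-space. Let $\partial A_n$ be the quotient of $A_n$ living over $\{\min t = 0\}$. The quotient map has the equivariant completely positive contractive section which sends $a$ to $t \mapsto e^{-\min t}a(t - (\min t)(1,\dots,1))$. In the same way,
\[
 0 \to C_0(0,\infty) \otimes \partial A_n \otimes_X \Kp_M \to \partial A_{n+1} \to A_n \otimes_X C_0(M) \to 0
\]
is equivariantly semisplit, and its quotient is proper. By induction, the classical assembly map gives $\Ktop_*(G;\partial A_n) \cong \K_*(\cs(P_n))$. Moreover, $\varinjlim \Ktop_*(G;A_n) = \Ktop_*(G;A_\infty) = 0$, so the boundary maps give $\varinjlim \Ktop_{*+1}(G;\partial A_n) \cong \Ktop_*(G;C_0(X))$. Now (ii) follows because the classical assembly map commutes with boundary maps.
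\end{proof}

\subsection{The general case}

The next theorem is proved in Section~\ref{s:proof}, using only the results above.

\begin{theorem}\label{t:amenable}
An amenable ample groupoid is acyclic with respect to every frame.
\end{theorem}

\begin{corollary}\label{c:indep}
For an ample groupoid $G$, the group $\htop_*(G)$ and the map $\mu$ are, up to isomorphism, the same for all thin frames.
\end{corollary}

\begin{proof}
Let $H,H'$ be thin frames, with associated groupoids $P_n, Q_n$ and $P'_m, Q'_m$. Restricting to finite subsets of $J^n$ exhibits $H_I$ as an increasing union of open subgroupoids with finite source fibres. The normalised counting measures show that $H_I$ is Borel amenable. By Theorem~\ref{t:amenable}, \eqref{e:strata} and Lemma~\ref{l:perm}, $P_n$ is acyclic with respect to the pullback of $H'$. So the boundary maps give
\[
 \varinjlim_m h_*(\cs(P_n \times_G P'_m)) \cong h_{*+1}(\cs(P_n)).
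\]
Passing to the limit in $n$ identifies $\varinjlim_{n,m} h_*(\cs(P_n \times_G P'_m))$ with $\htop_*(G)$ for $H$. By symmetry, the same holds for $H'$. The two resulting maps to $h_*(\cs(G))$ are the two iterated boundary maps in the $3 \times 3$ diagram of extensions with centre $\cs(Q_n \times_G Q'_m)$. They agree up to a fixed sign, which we absorb into the isomorphism.
\end{proof}

\begin{definition}
For an ample groupoid $G$, let $\Ktop_*(G)$ be $\htop_*(G)$ for $h = \K$ and a thin frame. We say that $G$ satisfies the \emph{Baum--Connes conjecture} if the composition $\Ktop_*(G) \to \K_*(\cs(G)) \to \K_*(\csr(G))$ is an isomorphism.
\end{definition}

For Hausdorff $G$ this is the classical conjecture, by Example~\ref{ex:frame} and Proposition~\ref{p:haus}(ii). For amenable $G$ it holds by Theorem~\ref{t:amenable}.

\section{Discretisation}\label{s:disc}

Let $S$ act on a countable locally finite weak semilattice $L$, and put $G = S \ltimes \widehat L$ and $G_d = S \ltimes L\reg$. For $a = [s,l] \in G_d$, let $v_a \in \Cc(G)$ be the indicator function of the compact open bisection $[s,\widehat L(l)]$. The discretisation correspondence of \cite[Definition 4.8]{LM} has Hilbert module $\bigoplus_{l \in L\reg} 1_{\widehat L(l)}\cs(G)$, on which $a$ acts through $v_a$. Its KK-class is therefore that of the homomorphism
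\[
 \omega \colon \cs(G_d) \to \cs(G) \otimes \Kp(\ell^2 L\reg), \qquad
 \delta_a \mapsto v_a \otimes e_{\rg(a),\so(a)} .
\]
It is convenient to allow other matrix units. A \emph{labelling} is a map $\lambda$ from $L\reg$ to a countable set such that distinct elements with the same label have no non-zero common lower bound. Then $\omega_\lambda(\delta_a) = v_a \otimes e_{\lambda(\rg(a)),\lambda(\so(a))}$ also defines a homomorphism.

\subsection{Locally finite inverse semigroups}

An inverse semigroup is \emph{locally finite} if its finitely generated inverse subsemigroups are finite. In this subsection we prove a variant of \cite[Theorem 5.13]{LM}.

\begin{lemma}\label{l:finite}
Let $T \subseteq S$ be a finite inverse subsemigroup. Every finite subset of $L$ is contained in a finite $T$-invariant $\downarrow$-closed subset.
\end{lemma}

\begin{proof}
Adjoin an identity to $T$. For $l \in L\reg$, let $e(l)$ be the least idempotent of $T$ defined at $l$, and let the rank $\rk l$ be the number of idempotents of $T$ below $e(l)$. Put $\rk 0 = 0$. The rank is $T$-invariant and order preserving. Comparable elements of equal rank lie in the domains of the same elements of $T$.

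Call a finite set $A$ \emph{$q$-closed} if it contains all elements of rank at least $q$ in $T.A$ and in $A \downarrow A$. Every finite set is $q$-closed for large $q$, and we want a $1$-closed set containing $0$. So it suffices to enlarge a $(q+1)$-closed set $A$ to a $q$-closed one, for $q \geq 1$. Let $B$ be the set of elements of $A$ of rank greater than $q$. Define finite sets as follows:
\begin{itemize}
\item $C_1$ is the $T$-saturation of the set of rank $q$ elements in $A \cup (B \downarrow B)$,
\item $C_2$ is the $T$-saturation of the set of rank $q$ elements in $C_1 \cup (C_1 \downarrow B)$,
\item $C_3$ is the set of rank $q$ elements in the $\downarrow$-closure of $C_2$.
\end{itemize}
By the remark on domains, $C_3$ is $T$-invariant, and each of its elements lies below an element of $C_1$.

To see that $A \cup C_3$ is $q$-closed, the only case left to consider is an element $m \in k \downarrow b$ of rank $q$ with $k \in C_3$ and $b \in B$. Choose $c \in C_1$ with $k \leq c$, and then $c' \in c \downarrow b$ with $m \leq c'$. Then $c'$ has rank $q$, so $c' \in C_2$. Since $m \in k \downarrow c'$, we get $m \in C_3$.
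\end{proof}

\begin{proposition}\label{p:locfin}
If $S$ is locally finite, then $h_*(\omega_\lambda)$ is an isomorphism for every labelling $\lambda$.
\end{proposition}

\begin{proof}
The $v_a$ span a dense subspace of $\cs(G)$. They are linearly independent. Indeed, given a finite linear combination, choose $a = [s,l]$ occurring in it with $l$ maximal. By \eqref{e:germs}, evaluation at $[s,\chi_l]$ returns the coefficient of $v_a$.

Let $T \subseteq S$ be a finite inverse subsemigroup, and let $L' \subseteq L$ be finite, $T$-invariant and $\downarrow$-closed. The germs $[s,l]$ with $s \in T$ and $0 \neq l \in L'$ form a finite subgroupoid $D \subseteq G_d$. Define the height of $[s,l]$ to be the number of elements of $L'$ below $l$. It is constant on the components of $D$. Let $D_q$ be the part of height $q$, and let $B_q$ be the span of the $v_a$ with $a \in D$ of height at most $q$.

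For $[s,k],[t,l] \in D$, the product $v_{[s,k]}v_{[t,l]}$ is a linear combination of the $v_{[st,t^*.m]}$ with $0 \neq m \in L'$ and $m \leq k, t.l$. If $k = t.l$, it equals $v_{[st,l]}$. If $k$ and $t.l$ are distinct and have the same height, then all these $m$ have smaller height. Hence $B_D = \bigcup_q B_q$ is a finite-dimensional $\cs$-algebra, the $B_q$ are ideals, and $B_q/B_{q-1} \cong \cs(D_q)$.

The map $\omega_\lambda \colon \cs(D) \to B_D \otimes \Kp$ respects the filtrations by height. On the subquotients it is $\delta_a \mapsto \delta_a \otimes e_{\lambda(\rg(a)),\lambda(\so(a))}$. For a fixed label $*$, the partial isometry $\sum_{l \in D_q^0} \delta_l \otimes e_{\lambda(l),*}$ conjugates this map to a corner embedding. By the five lemma, $h_*(\cs(D)) \to h_*(B_D \otimes \Kp)$ is an isomorphism. By Lemma~\ref{l:finite}, an increasing sequence of such $D$ exhausts $G_d$, and the result follows by continuity.
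\end{proof}

\subsection{Discretisation in K-theory}

We first describe the strata \eqref{e:strata} for the standard frame of an arbitrary groupoid of germs $S \ltimes X$. The set $(S\reg \times R^n) \cup \{0\}$ is an inverse semigroup, where undefined products are $0$, and it acts on $X \times J^n$. Let $T_I$ consist of $0$ and all $(u,\bi,\bj)$ such that, for each $\nu \in I$, $u$ lies below an element of $S_{i_\nu j_\nu}$.

\begin{lemma}\label{l:strata}
For $I \neq \emptyset$, $T_I$ is a locally finite inverse semigroup, and $H_I = T_I \ltimes H_I^0$.
\end{lemma}

\begin{proof}
$T_I$ is an inverse subsemigroup and a down-set. Finitely many elements of $S$ with the same germ at $x$ have a common lower bound defined at $x$. This gives the description of $H_I$.

Fix a finite subset of $T_I$ which is closed under inversion. It involves only finitely many indices, and the sets $S_{ij}$ are finite. So there is a finite set $\Delta \subseteq S\reg \times R^n$ such that every non-zero product of the given elements lies below an element of $\Delta$. For such a product $w = g_m \cdots g_1$, choose $d_q \in \Delta$ with $g_q \cdots g_1 \leq d_q$. Then
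\[
 w = d_m\, w^*w, \qquad w^*w = g_1^*g_1 \prod_{q=1}^{m-1} d_q^*\, g_{q+1}^*g_{q+1}\, d_q .
\]
The last expression is a product of commuting idempotents taken from a fixed finite set. So there are only finitely many such $w$.
\end{proof}

\begin{theorem}\label{t:disc}
Give $G_d$ and $G$ their standard frames. For every $h$, the discretisation correspondence induces an isomorphism $\htop_*(\Omega) \colon \htop_*(G_d) \to \htop_*(G)$ satisfying $\mu \circ \htop_*(\Omega) = h_*(\omega) \circ \mu$.
\end{theorem}

\begin{proof}
Write $H^d$ and $H$ for the two frames. They have the same index set $J$. If $[s,l] \in H^d_{ij}$, then $[s,\widehat L(l)] \subseteq H_{ij}$. Therefore the map
\[
 \delta_a \otimes e_{\bi,\bj} \otimes \varphi \mapsto
 (v_a \otimes e_{\bi,\bj} \otimes \varphi) \otimes e_{\rg(a),\so(a)},
 \qquad \varphi \in C_c([0,\infty)^n),
\]
sends $\Cc(Q_n(G_d))$ to finite matrices over $\Cc(Q_n(G))$. It extends to a $C_0([0,\infty)^n)$-linear homomorphism $\cs(Q_n(G_d)) \to \cs(Q_n(G)) \otimes \Kp$. These homomorphisms commute with the connecting maps and restrict to $\omega \otimes \mathrm{id}$ on the ideals in \eqref{e:ext}. So they define a map $\htop_*(\Omega)$ with the stated compatibility.

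By \eqref{e:strata} and the five lemma, it remains to show that the induced maps
\begin{equation}\label{e:stratummap}
 \cs(H^d_I) \to \cs(H_I) \otimes \Kp(\ell^2 L\reg)
\end{equation}
are $h_*$-isomorphisms. Order $(L\reg \times J^n) \cup \{0\}$ by declaring $(k,\bi) \leq (l,\bj)$ if $k \leq l$ and $\bi = \bj$. This is a locally finite weak semilattice with character space $\widehat L \times J^n$. The set $L_I = (H_I^d)^0 \cup \{0\}$ is a down-set in it, with character space $H_I^0$. By Lemma~\ref{l:strata},
\[
 H^d_I = T_I \ltimes L_I\reg, \qquad H_I = T_I \ltimes \widehat{L_I},
\]
with $T_I$ locally finite. The map \eqref{e:stratummap} is $\omega_\lambda$ for the labelling $\lambda(l,\bj) = l$, so Proposition~\ref{p:locfin} applies.
\end{proof}

A discrete groupoid is Morita equivalent to a disjoint union of its isotropy groups, one for each orbit. So we obtain the rest of Theorem~\ref{A}.

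\begin{corollary}\label{c:disc}
If $G$ and $G_d$ satisfy the Baum--Connes conjecture, then
\[
 \K_*(\csr(G)) \cong \K_*(\csr(G_d)) \cong \bigoplus_{[l] \in S \backslash L\reg} \K_*\big(\csr((G_d)^l_l)\big).
\]
\end{corollary}

\begin{remark}
If $\omega$ descends to the reduced algebras, then it induces the isomorphism in Corollary~\ref{c:disc}. It does not always descend, contrary to what is stated before \cite[Theorem 4.12]{LM}. For example, let $S = \Gamma \sqcup \{z,0\}$, where $\Gamma$ is a non-amenable group and $\gamma z = z\gamma = z^2 = z$, and let $L = \{1,z,0\}$. Then the restriction of $\omega$ to $\cs(\Gamma)$ contains the trivial representation. This is why we work with full algebras and reach the reduced ones through assembly. The formula in \cite[Theorem A]{LM} is not affected.
\end{remark}

\section{Proof of the Baum--Connes conjecture for amenable ample groupoids}\label{s:proof}

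We now prove Theorem~\ref{t:amenable}. Fix an amenable ample groupoid $G$ and a frame. By Lemma~\ref{l:perm}(ii), applied to restrictions to compact open sets of units, we may assume that $X = G^0$ is compact. In this section, $G$-spaces are compact, metrisable and totally disconnected, and their anchor maps are denoted by $\pi$.

\subsection{Subgroupoids with finite projected orbits}

\begin{proposition}\label{p:finiteorbits}
Let $Y$ be a $G$-space and $G' \subseteq G \ltimes Y$ an open subgroupoid containing $Y$. If the sets $\phi(y) = \pi(G'y)$ are finite of bounded cardinality, then $G'$ is acyclic.
\end{proposition}

\begin{proof}
Suppose $\#\phi(y) = q$. Choose open bisections $U_1,\dots,U_q \subseteq G'$ such that the points $\pi(U_1y),\dots,\pi(U_qy)$ are the elements of $\phi(y)$. For $y'$ near $y$, the points $\pi(U_1y'),\dots,\pi(U_qy')$ are distinct elements of $\phi(y')$. Hence the invariant sets $\{\#\phi \geq q\}$ are open. Moreover, on $\{\#\phi = q\}$ the map $\phi$ is continuous into the space of closed subsets of $X$ with the Vietoris topology. This space is compact, metrisable and totally disconnected.

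By Lemma~\ref{l:perm}(i) and (iv), it suffices to treat $G'' = G'|_{\phi^{-1}(\Phi)}$ for a finite set $\Phi \subseteq X$. This is an amenable ample groupoid. It is a subspace of $G|_\Phi \times Y$, and $G|_\Phi$ is discrete. So $G''$ is Hausdorff, and its frame, being pulled back from $G|_\Phi$, is closed. Now apply Proposition~\ref{p:haus}(i).
\end{proof}

\subsection{Colourings}

We would like a continuous colouring of $X$ in which any arrow from a given compact set either lies in the isotropy or changes the colour. This is usually impossible near fixed points. It becomes possible after passing to a suitable $G$-space.

\begin{lemma}\label{l:colour}
Let $\Lambda \subseteq G$ be compact. There are a $G$-space $Y$ and a locally constant map $\kappa \colon Y \to \{1,\dots,d\}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $\kappa(y) = \kappa(y')$ and $\pi(y') \in \Lambda\pi(y)$, then $\pi(y) = \pi(y')$.
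\item The map $\pi^* \colon N^h_*(G) \to N^h_*(G \ltimes Y)$ is injective for every $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a cover of $X$ by \emph{closed} sets $Z_1,\dots,Z_d$ such that
\begin{equation}\label{e:closedcover}
 x,x' \in Z_c \text{ and } x' \in \Lambda x \quad \Longrightarrow \quad x = x'.
\end{equation}
Cover $\Lambda$ by finitely many compact open bisections. By taking intersections of the resulting covers, we may assume that $\Lambda$ is a single compact open bisection. Let $\theta$ be its partial homeomorphism and $Z$ the compact set of fixed points of $\theta$. Both $\theta$ and $\theta^{-1}$ preserve $X \setminus Z$.

Partition $X \setminus Z$ into compact open sets $U_1,U_2,\dots$, each disjoint from its image under $\theta$. Colour them in this order, giving $x \in U_q$ the least colour in $\{1,2,3\}$ not already given to $\theta(x)$ or $\theta^{-1}(x)$. This greedy colouring is locally constant on $X \setminus Z$. The unions of $Z$ with each of the three colour classes are closed and satisfy \eqref{e:closedcover}.

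Fix a metric on $X$. For $m \in \mathbb N = \{1,2,\dots\}$, choose a locally constant map $\kappa_m \colon X \to \{1,\dots,d\}$ with $\operatorname{dist}(x,Z_{\kappa_m(x)}) \leq 1/m$ for all $x$. Define $\kappa$ on $X \times \mathbb N$ by $\kappa(x,m) = \kappa_m(x)$. Let $G$ act on the first factor of $X \times \mathbb N$. Consider the smallest Boolean algebra of clopen subsets of $X \times \mathbb N$ which is closed under translation by compact open bisections and contains the level sets of $\kappa$, the sets $X \times \{m\}$, and the sets $U \times \mathbb N$ for clopen $U \subseteq X$.

This algebra is countable, and its Stone space $\overline Y$ is a $G$-space. It contains $X \times \mathbb N$ as a dense open invariant set, each $X \times \{m\}$ is clopen in it, and $\kappa$ extends continuously. Put $Y = \overline Y \setminus (X \times \mathbb N)$. Every $y \in Y$ is a limit of points $(x_q,m_q)$ with $m_q \to \infty$. Thus $\pi(y) \in Z_{\kappa(y)}$, and (i) follows from \eqref{e:closedcover}.

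For (ii), let $z \in N_*^h(G)$ with $\pi^*z = 0$, and pull $z$ back to $G \ltimes \overline Y$. By \eqref{e:cont}, the pullback vanishes over $\overline Y \setminus (X \times \{1,\dots,m\})$ for some $m$. Its further restriction to $X \times \{m+1\}$ is $z$, so $z = 0$.
\end{proof}

\begin{proposition}\label{p:function}
Let $\Theta \subseteq G$ be a compact open symmetric set containing $X$, and let $k \geq 1$. There are a $G$-space $Y$ satisfying Lemma~\ref{l:colour}(ii), an even-dimensional Euclidean space $V$ and a locally constant map $f \colon Y \to V$ such that:
\begin{enumerate}[label=(\roman*)]
\item $|f(gy) - f(y)| \leq 1/k$ whenever $g \in \Theta$ and $\so(g) = \pi(y)$.
\item The open subgroupoid $\cG \subseteq (G \ltimes Y) \times V$ generated by $Y \times V$ and
\[
 \{(g,y,v) \mid g \in \Theta,\ |f(y) - v| < k,\ |f(gy) - v| < k\}
\]
is acyclic.
\end{enumerate}
\end{proposition}

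\begin{proof}
Choose $\xi$ as in \eqref{e:reiter} with $\delta = (3k)^{-4}$, and a compact set $C$ outside which $\xi$ vanishes. Apply Lemma~\ref{l:colour} to $\Lambda = C\Theta C^{-1}CC^{-1}$. Adding an unused colour if necessary, we assume that $d$ is even, and we put $V = \mathbb R^d$. Define a probability vector $p(y) \in V$ by
\[
 p(y)_c = \sum_{a \in G_{\pi(y)},\ \kappa(ay) = c} \xi(a).
\]
This expression is linear in $\xi$, and it is continuous in $y$ when $\xi \in C_c(U)$ for an open bisection $U$. So $p$ is continuous. By \eqref{e:reiter}, $\|p(gy) - p(y)\|_1 \leq \delta$ for $g \in \Theta$. Taking coordinatewise square roots, we get $|\sqrt{p(gy)} - \sqrt{p(y)}| \leq \sqrt\delta$.

Let $f$ be locally constant and uniformly within $1/(3k)$ of $3k\sqrt p$. Then (i) holds. If $p(y)$ and $p(y')$ have disjoint supports, then $|f(y) - f(y')| \geq 3k\sqrt2 - 1 > 2k$. Therefore
\begin{equation}\label{e:common}
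 |f(y) - f(y')| < 2k \quad \Longrightarrow \quad \kappa(ay) = \kappa(a'y') \text{ for some } a,a' \in C.
\end{equation}

Let $\cG_v \subseteq G \ltimes Y$ be the fibre of $\cG$ over $v$. We claim that $\pi(\cG_v y) \subseteq C^{-1}C\pi(y)$ for all $y \in Y$. The right-hand side contains $\pi(y)$. Any other point of the orbit is reached by a path $y = y_0, y_1,\dots$ with $y_{q+1} \in \Theta y_q$ and $|f(y_q) - v| < k$ for all $q$. Suppose that $\pi(y_q) \in C^{-1}C\pi(y)$. By \eqref{e:common}, there are $a,a' \in C$ with $\kappa(ay) = \kappa(a'y_{q+1})$. On the other hand,
\[
 \pi(a'y_{q+1}) \in C\Theta C^{-1}C\pi(y) \subseteq \Lambda\pi(ay).
\]
Lemma~\ref{l:colour}(i) gives $\pi(a'y_{q+1}) = \pi(ay)$, so $\pi(y_{q+1}) \in C^{-1}C\pi(y)$. This proves the claim. Since $C^{-1}C$ is covered by finitely many bisections, $\cG_v$ is acyclic by Proposition~\ref{p:finiteorbits}.

Finally, $\cG_v$ depends only on the subset $A(v) = \{w \in f(Y) \mid |w - v| < k\}$ of the finite set $f(Y)$. We have $A(v) \subseteq A(v')$ for $v'$ near $v$. So the sets $\{\#A \geq q\}$ are open, and $A$ is locally constant on $\{\#A = q\}$. Over the latter set, $\cG$ is a finite disjoint union of groupoids of the form $\cG_v \times W$ with $W$ locally compact. Lemma~\ref{l:perm}(i) and (iii) give (ii).
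\end{proof}

\subsection{Translating the Bott element}

Let $\cD = C_0(\mathbb R) \rtimes \mathbb Z/2$, for the action by reflection. It is KK-equivalent to $\mathbb C$. For an even-dimensional Euclidean space $V$, the complex Clifford algebra $\Cl(V)$ is a matrix algebra. It is generated by self-adjoint elements $c(v)$, linear in $v$, with $c(v)^2 = |v|^2$. It contains a self-adjoint unitary $\varepsilon$ which anticommutes with all $c(v)$. Sending $\varphi \in C_0(\mathbb R)$ to $v \mapsto \varphi(c(v))$ and the reflection to $\varepsilon$ defines a homomorphism
\[
 \beta \colon \cD \to C_0(V,\Cl(V)).
\]
It sends a generator of $\K_0(\cD)$ to the Bott class, so it is a KK-equivalence. This is the ungraded form of the finite-dimensional Bott homomorphism in \cite{HKT}. What matters below is that $\|c(v)\| = |v|$ in every dimension.

\begin{proof}[Proof of Theorem~\ref{t:amenable}]
Exhaust $G$ by an increasing sequence of compact open symmetric sets $\Theta_k \supseteq X$. Let $Y_k,\pi_k,V_k,f_k,\cG_k$ be given by Proposition~\ref{p:function} for $\Theta_k$ and $k$, and let $\beta_k$ be the Bott homomorphism of $V_k$. Fix $h$ and an even $n$, and put
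\begin{align*}
 B &= \cs(Q_n(G)), & E_k &= C_0(V_k,\Cl(V_k)) \otimes \cs(Q_n(G \ltimes Y_k)), \\
 && E'_k &= \Cl(V_k) \otimes \cs(Q_n(\cG_k)).
\end{align*}
Since $Q_n(\cG_k)$ is an amenable open subgroupoid of $Q_n(G \ltimes Y_k) \times V_k$, we have $E'_k \subseteq E_k$.

\smallskip
\emph{Claim.} For every $z \in h(\cD \otimes B)$, there is $k$ such that $(\beta_k \otimes \pi_k^*)_*z \in h(E_k)$ lies in the image of $h(E'_k)$.
\smallskip

Functions on $Y_k$ act as multipliers of $\cs(Q_n(G \ltimes Y_k))$. For $\tau \in [0,1]$ and $v \in V_k$, put
\[
 D_{k,\tau}(v) = c(v - \tau f_k) \in \Cl(V_k) \otimes C(Y_k).
\]
Using $D_{k,\tau}(v)$ in place of $c(v)$ defines a homotopy of homomorphisms
\[
 \beta_{k,\tau} \colon \cD \to C_0(V_k,\Cl(V_k)) \otimes C(Y_k), \qquad \beta_{k,0} = \beta_k \otimes 1 .
\]
Let $b \in C_c(U)$ for an open bisection $U \subseteq Q_n(G)$, and let $k$ be so large that $\Theta_k$ contains the image in $G$ of the support of $b$ in $U$. The commutator $[D_{k,\tau}(v),\pi_k^*b]$ is supported in a bisection. At a point $(w,y)$, with $w \in U$ lying over $g \in G$, its value is $-\tau\, b(w)\, c(f_k(gy) - f_k(y))$. Hence
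\[
 \big\|[(D_{k,\tau}(v) \pm \mathrm i)^{-1},\pi_k^*b]\big\|
 \leq \big\|[D_{k,\tau}(v),\pi_k^*b]\big\| \leq \|b\|_\infty/k
\]
for all $\tau$ and $v$. The resolvents generate $C_0(\mathbb R)$, the element $\varepsilon$ commutes with $\pi_k^*b$, and such $b$ span a dense subspace of $B$. So $\beta_{k,\tau}(a)$ and $\pi_k^*b$ asymptotically commute, uniformly in $\tau$, for all $a \in \cD$ and $b \in B$. We obtain a homomorphism
\[
 \Psi \colon \cD \otimes B \to \prod_k C([0,1],E_k) \Big/ \bigoplus_k C([0,1],E_k),
 \qquad a \otimes b \mapsto \big(\tau \mapsto \beta_{k,\tau}(a)\,\pi_k^*b\big)_k .
\]

At $\tau = 0$, $\Psi$ is given by the sequence of homomorphisms $\beta_k \otimes \pi_k^*$. At $\tau = 1$, it takes values in $\prod E'_k/\bigoplus E'_k$. Indeed, let $\varphi$ be supported in $[-\rho,\rho]$ and let $b \in C_c(U)$ as above. Then $\beta_{k,1}(\varphi)\pi_k^*b$ is a continuous function with compact support in an open bisection. For large $k$, all points $(w,y,v)$ of this support satisfy
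\[
 g \in \Theta_k, \qquad |f_k(gy) - v| \leq \rho < k, \qquad |f_k(y) - v| \leq \rho + 1/k < k .
\]
So the support is contained in $Q_n(\cG_k)$, and the function lies in $E'_k$.

Let $\cE$ be the $\cs$-algebra of pairs $(x,(e_k)_k)$, where $x \in \cD \otimes B$ and $(e_k)_k$ is a bounded lift of $\Psi(x)$ with
\[
 e_k(0) = (\beta_k \otimes \pi_k^*)(x), \qquad e_k(1) \in E'_k \qquad \text{for all } k.
\]
Any lift of $\Psi(x)$ can be corrected to such a lift by a null sequence of affine paths. So $\cE \to \cD \otimes B$ is onto. Its kernel is $\bigoplus_k I_k$, where $I_k$ consists of the paths in $E_k$ from $0$ to $E_k'$. In particular, $\cE$ is separable, and $\cD \otimes B$ is the inductive limit of the quotients $\cE_m = \cE/\bigoplus_{k<m} I_k$. By continuity, $z$ lifts to $h(\cE_k)$ for some $k$. The evaluations $e_k(\tau)$ form a homotopy of homomorphisms $\cE_k \to E_k$, and comparing its endpoints proves the claim.

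Now put $h' = h(\cD \otimes -)$. Then $z$ defines a class $[z] \in N_0^{h'}(G)$. Choose $k$ as in the claim. The KK-equivalence $\beta_k$ gives an isomorphism
\[
 N_0^{h'}(G \ltimes Y_k) \cong N_0^{h(\Cl(V_k) \otimes -)}\big((G \ltimes Y_k) \times V_k\big).
\]
By the claim, it sends $\pi_k^*[z]$ to a class which comes from the acyclic open subgroupoid $\cG_k$. Thus $\pi_k^*[z] = 0$, and $[z] = 0$ by Lemma~\ref{l:colour}(ii). As $n$ and $z$ were arbitrary, $N_0^{h'}(G) = 0$. Since $h' \cong h$, we get $N_0^h(G) = 0$. Replacing $h$ by $h_1$ deals with the other degree.
\end{proof}

\section{Applications and examples}\label{s:app}

\subsection{The UCT and discretisation in KK-theory}

\begin{corollary}\label{c:UCT}
If $G$ is an amenable ample groupoid, then $\cs(G) = \csr(G)$ satisfies the UCT.
\end{corollary}

\begin{proof}
Use the standard frame for the inverse semigroup of all compact open bisections. Then $\cs(H_I)$ is the closed span of the indicator functions of the elements of $T_I$. It is AF by Lemma~\ref{l:strata}. By \eqref{e:strata}, each $\cs(P_n)$ is nuclear and lies in the bootstrap class.

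Let $P$ be the homotopy colimit in KK of the suspensions of the $\cs(P_n)$, for even $n$. It lies in the bootstrap class, so we may take it to be commutative. The extensions \eqref{e:ext} are semisplit by nuclearity, and their classes are compatible with the connecting maps. They yield an element of $\KK(P,\cs(G))$ which induces $\mu$ for every $h$. By Theorems~\ref{t:amenable} and~\ref{t:BD}, this element is invertible.
\end{proof}

\begin{corollary}\label{c:KK}
Let $S$ act on a countable locally finite weak semilattice $L$, and assume that $G = S \ltimes \widehat L$ is amenable. Then $\omega \colon \csr(G_d) \to \csr(G) \otimes \Kp$ is a KK-equivalence. In particular, if $\csr(S)$ is nuclear, then it is KK-equivalent to $\bigoplus_{[e] \in S \backslash E\reg} \csr(S_e)$.
\end{corollary}

\begin{proof}
By \eqref{e:germs}, the isotropy groups of $G_d$ embed into isotropy groups of $G$, so $G_d$ is amenable. Hence, for both groupoids, the full and reduced algebras agree and are nuclear. By Theorems~\ref{t:amenable} and~\ref{t:disc}, $h_*(\omega)$ is an isomorphism for every $h$. Now apply Theorem~\ref{t:BD}.

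For the last statement, take $L = E$. Then $\csr(S) \cong \csr(S \ltimes \widehat E)$ (see \cite{KS}), so nuclearity of $\csr(S)$ means that $G$ is amenable. The isotropy group of $G_d$ at $e$ is $S_e$.
\end{proof}

In particular, suppose that an independent resolution in the sense of \cite[\S 3]{LM} is given by countable data and consists of amenable groupoids. Then it induces an exact sequence of reduced $\cs$-algebras, and Corollary~\ref{c:KK} computes the K-theory of all its independent terms. So the spectral sequence of \cite[\S 6.2]{LM} can be used for it without any Hausdorff assumption.

\subsection{Examples}

\begin{example}[Restrictions of a group action]
Let a countable amenable group $\Gamma$ act on the Cantor space $Z$. Let $S$ be the inverse monoid of all partial homeomorphisms $\gamma|_A$, where $\gamma \in \Gamma$ and $A \subseteq Z$ is clopen. Its idempotent semilattice $E$ consists of the clopen sets. The universal groupoid $G$ is amenable, because the functions $\frac{1}{\# F}\sum_{\gamma \in F} 1_{[\gamma,\widehat E]}$ satisfy \eqref{e:reiter} for suitable right F{\o}lner sets $F$.

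Consider the set of $\chi \in \widehat E$ for which $[\gamma,\chi]$ is a unit. Its preimage under the canonical map $Z \to \widehat E$ is the interior of the fixed point set of $\gamma$. So $G$ is non-Hausdorff as soon as one such interior is not closed. This happens, for example, for the first Grigorchuk group acting on the boundary of the binary tree. In all cases, Corollary~\ref{c:KK} gives
\[
 \csr(S) \sim_\KK \bigoplus_{[A]} \cs\big(\Gamma_{\{A\}}/\Gamma_{(A)}\big).
\]
Here $[A]$ runs over the $\Gamma$-orbits of non-empty clopen sets, and $\Gamma_{\{A\}}$ and $\Gamma_{(A)}$ are the setwise and pointwise stabilisers of $A$.
\end{example}

\end{document}
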